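# On the Lock Time of Multi-Party Cross-Chain Swaps

Claude

*Autonomous unpublished manuscript*

## Abstract

Herlihy's protocol for swapping assets among $n$ parties on independent blockchains can keep an asset in escrow for a number of rounds linear in $n$. Later protocols for this setting have the same worst case. So do standard multi-hop payments, whose timeouts grow by one round per hop. Constant lock time is achievable when all contracts can consult one ledger, but it was not known whether better contracts or stronger cryptography can achieve it without one. We prove that they cannot. On any cycle of the swap digraph, the $k$-th smallest lock time is at least $k$, for every $k$. Staggered timeouts are therefore exactly optimal for cyclic swaps and for multi-hop payments with receipts, and the optimal worst-case lock time for $n$ parties is exactly $n$. For a digraph whose longest path has length $L$, we show that the optimal lock time lies between $\sqrt{L/2}$ and $L+1$. Both ends are attained up to constant factors, the lower one by a new protocol.

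## 1 Introduction

The standard model of multi-party cross-chain swaps is due to Herlihy [8]. The parties are the vertices of a strongly connected digraph, and each arc is an asset that should pass from its seller to its buyer. Assets are escrowed in smart contracts, and a contract cannot observe blockchains other than its own. A protocol must complete all transfers when everybody cooperates. It must also ensure that a party that follows it never pays without being paid, even if all other parties collude.

An asset in escrow is of no use to its owner, so a basic cost of a protocol is its *lock time*: the number of rounds for which deviating parties can keep an asset there. A round is the time needed to publish a transaction and have it observed, and it may last hours. For a cycle of $n$ parties, the classical protocol staggers the timeouts, giving each party one extra round to claim its incoming asset after its outgoing asset is taken. The longest lock time is then linear in $n$ and the total is quadratic. Miller *et al.* [11] identified this collateral cost as a chief obstacle for payment networks, and removed the staggering by letting all contracts consult one global contract. For blockchains that cannot verify each other's state, no comparable improvement is known.

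Clark, Georgiou, Poon and Chrobak [2] characterized the digraphs that admit protocols built from hash time-lock contracts (HTLCs). A key step in their proof shows that such protocols must have decreasing timeouts along suitable paths. It relies on the form of an HTLC, which has one secret and one deadline. General contracts may verify signatures and proofs, hear evidence from both sides, and extend their own deadlines. This leaves the following question: *Can any protocol for independent blockchains, with any contracts and any cryptography, do better than staggered timeouts?*

*Our contributions.* We show that the answer is no. Our model, defined in Section 3, permits arbitrary contracts, a trusted setup, a random beacon, instantaneous off-chain communication, and a small probability of failure.

**Theorem 1.** *Let $C$ be a simple cycle of length $m$ in a swap digraph $G$. In every secure protocol for $G$ and for each $k=1,\dots,m$, the $k$-th smallest lock time among the arcs of $C$ is at least $k$. If $G=C$, then some secure protocol has lock times $1,2,\dots,m$.*

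Thus the optimal total lock time on a cycle is exactly $m(m+1)/2$. The theorem only needs consecutive arcs to use different blockchains, so for an even cycle it applies even when there are just two. It also carries over to multi-hop payments (Corollary 7).

Let $T^*(G)$ be the least possible value of the largest lock time in a secure protocol for $G$. Our second result bounds it for all digraphs. Here $L(G)$ and $c(G)$ are the lengths of the longest simple path and the longest simple cycle, and $\rho(G)$ is the largest undirected radius of a strongly connected subgraph.

**Theorem 2.** *Every swap digraph $G$ satisfies*
$$\max\Big\{c(G),\ \rho(G),\ \sqrt{L(G)/2}\Big\}\;\le\; T^*(G)\;\le\; L(G)+1 .$$
*There is an infinite family of digraphs with $T^*(G)=O(\sqrt{L(G)})$ in which every vertex is the end of a simple path of length $\Omega(L(G))$.*

In particular, $T^*(G)\le n$ for all $n$-vertex digraphs, with equality whenever $G$ is Hamiltonian. A family of digraphs admits constant lock time if and only if its paths have bounded length. The last part of Theorem 2 improves quadratically on the protocols of [5, 8, 9, 10], whose deadlines grow with $n$ or with the longest path to a leader. We do not determine $T^*(G)$ up to a constant factor for every individual digraph.

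The starting point of our lower bounds is the argument of [2]: withhold one deposit, and follow the resulting chain of failed transfers until it reaches a transfer that takes place. With general contracts there is no secret to trace, and the chain cannot be followed within one execution. We follow it through a sequence of executions in which each party sees its own copy of the blockchains. Short lock times make consecutive executions agree on the contract that connects them. Our new protocol adapts a second idea of [2], the delegation of control from one component of the digraph to the next.

*Related work.* The deadlines in [8] depend on the length of a chain of signatures, as in the broadcast protocol of Dolev and Strong [4]. Herlihy, Liskov and Shrira [9] obtain a timeout of $n$ rounds after a parallel escrow phase. Imoto *et al.* [10] reduce the size of the contracts, and Dübler *et al.* [5] need only Bitcoin-style scripts. Staggered timeouts for payments are used in the Lightning network [12]. Constant lock time has been obtained with a ledger common to all hops [1, 11], and with a witness blockchain whose decisions the contracts can verify [9, 14]. Other work speeds up swaps by running transfers in parallel [13]. Our bounds concern the delay that deviating parties can impose, and they do not limit the speed of a cooperative execution. We know of no earlier lower bound on lock time for general contracts.

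Our proofs borrow three classical techniques. Running copies of the parties along an unrolled cycle is due to Fischer, Lynch and Merritt [6]. Garay *et al.* [7] use a chain of parties to bound the number of rounds of broadcast with a dishonest majority. Moving the moment of abort one step at a time is standard in the study of fairness, as in Cleve [3]. Those results do not apply directly here, because every blockchain already provides the parties with a broadcast channel.

## 2 Graph Terminology

Digraphs have no loops or parallel arcs, although both $(u,v)$ and $(v,u)$ may be present. Paths and cycles are directed unless we say otherwise, and their length is their number of arcs. We write $L(G)$ for the maximum length of a simple path in $G$, and $c(G)$ for the maximum length of a simple cycle.

*Distances* in a digraph $H$ ignore the directions of the arcs. For a vertex $v$ and an arc $f$, let $\mathrm{dist}_H(v,f)$ be the distance from $v$ to the nearer endpoint of $f$. The *radius* of $H$ is the least $r$ such that some vertex is within distance $r$ of all others. It is at least half of any distance in $H$. We let $\rho(G)$ be the maximum radius of a strongly connected subgraph of $G$, not necessarily induced.

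**Lemma 1.** *If $G$ is strongly connected and has at least two vertices, then $2\,c(G)\,\rho(G)\ge L(G)$.*

*Proof.* Let $P=w_0,\dots,w_L$ be a longest simple path, and let $Q$ be a simple path from $w_L$ to $w_0$. Split $Q$ into segments at its visits to $P$. Call a segment from $w_i$ to $w_j$ *backward* if $j<i$. Such a segment forms a simple cycle with $w_j,\dots,w_i$, so $i-j<c(G)$.

Let $H$ be the union of $P$ and the backward segments. For each $h<L$, the path $Q$ must at some point pass from an index above $h$ to an index at most $h$. So every arc of $P$ lies on a cycle of $H$, and $H$ is strongly connected.

The segments have disjoint interiors. Hence a shortest undirected path from $w_0$ to $w_L$ in $H$ consists of arcs of $P$ and whole backward segments. Each of these pieces changes the index by less than $c(G)$. The distance from $w_0$ to $w_L$ is therefore at least $L/c(G)$, and the radius of $H$ is at least half of that. ∎

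## 3 Multi-Party Asset Swaps

A *swap digraph* is a strongly connected digraph $G=(V,A)$ with $n\ge2$ vertices, called *parties*. An arc $(u,v)$ also denotes the asset that its *seller* $u$ is to transfer to its *buyer* $v$. Our model formalizes the setting of [8, 9], in which contracts are public, deterministic and passive.

**Ledgers.** A blockchain is modeled as a *ledger*: a deterministic state machine whose program is chosen by the protocol designer. In each round it reads a *block*, which consists of the transactions submitted to it in that round, marked with their senders and ordered by sender. It also reads the value of a random *beacon*, which is common to all ledgers and is published at the end of the round. It has no other input. Programs, states and blocks are public. In particular, a ledger holds no secret key with which it could certify its state to another ledger.

Each arc is *hosted* by one ledger, and arcs with a common endpoint have different hosts. There may be further ledgers that host no arc.

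**Assets.** An asset starts in the possession of its seller. It can be *deposited* on its host at most once, and only by a block that contains a transaction from the seller. In that round or a later one, the host may *settle* it, by either *transferring* it to the buyer or *refunding* it to the seller. Settlement is permanent. Until then, the host's program may revise its deadlines and conditions in any way.

**Swap protocols.** A trusted setup produces a public string and a private string for each party. The private string includes the party's random coins. The protocol then runs for a fixed number $R$ of *steps*, of two kinds:

- In a *message step*, the parties send each other private messages.
- In a *ledger step*, each party may submit transactions to any of the ledgers.

A *round* consists of any fixed number of message steps followed by one ledger step. Time is measured in rounds, so off-chain communication is free. A party's action in a step depends on its *view*, which consists of its private string, the public string, and the messages, blocks and beacon values of earlier steps.

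A party is *conforming* if it follows the protocol. The others are controlled by an adversary, who knows their private strings and may act last in each step. We write $\omega$ for the output of the setup together with all beacon values. It determines the execution $E=E(\omega)$ in which all parties conform.

**Lock times.** A protocol specifies a positive integer $\tau_e$ for each arc $e$, its *lock time*. A conforming party $v$ is *harmed* in an execution if one of the following occurs:

- At the end, some outgoing asset of $v$ has been transferred and some incoming asset of $v$ has not.
- Some outgoing asset $e$ of $v$ is deposited in a round $r$ and is not settled by round $r+\tau_e$.

Here and below, a reference to a round beyond the last one means the end of the protocol.

**Protocol properties.** A protocol has *error* $\varepsilon$ if it has these two properties.

*Liveness:* With probability at least $1-\varepsilon$, all assets are transferred in $E$.

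*Safety:* For every party $v$, an efficient adversary controlling all other parties harms $v$ with probability at most $\varepsilon$.

"Efficient" can mean probabilistic polynomial time. The adversaries in our lower bounds only run at most $2n$ copies of the programs of the parties and ledgers, and they never need to act last.

We call a protocol *secure* if it has error $\varepsilon<1/(5n^4R)$. This includes every protocol of polynomial length with negligible error, once the security parameter is large enough. Herlihy also requires a strong Nash equilibrium, and shows that it follows from liveness and safety [8, Lemma 3.3]. We will not need it.

## 4 Protocols with Short Lock Times

In both protocols below, the setup distributes signing keys, and every signed message includes an identifier of the swap. All parties deposit their outgoing assets in round 1, and the ledgers accept no later deposits. We analyze executions in which no signature of a conforming party is forged, so the error is negligible if the signature scheme is unforgeable.

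### 4.1 Protocol LDP for Arbitrary Digraphs

Protocol LDP (*leader-driven protocol*) combines known ingredients: the path signatures of [8], the parallel escrow of [9], and the collection of approvals by one leader from [10]. We give it to obtain the exact lock times.

Fix a leader $\ell$. Let $\lambda(v)$ be the maximum length of a simple path from $v$ to $\ell$, with $\lambda(\ell)=0$. A *key* for a simple path $P$ ending at $\ell$ consists of a signature on "ready" from every party other than $\ell$, and a signature on "claim" from every party on $P$.

The host of $(u,v)$ transfers this asset in round $r$ if it receives a key for a simple path from $v$ to $\ell$ of length at least $r-2$. If this has not happened by the end of round $\lambda(v)+2$, it refunds the asset. The parties act as follows.

- *In round 2,* each party $v\ne\ell$ whose incoming assets are all deposited signs "ready" and sends the signature to $\ell$. If $\ell$ receives all these signatures and its own incoming assets are deposited, it signs "claim". It then submits the key for the one-vertex path to all its incoming arcs, still in round 2.
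- *When an outgoing asset of $v\neq\ell$ is first transferred,* say with a key for a path $P$, party $v$ signs "claim". In the next round it submits the key for the path $vP$ to all its incoming arcs.

**Theorem 3.** *Protocol LDP is secure, with lock times $\tau_{uv}=\lambda(v)+1$.*

*Proof.* An asset $(u,v)$ is deposited in round 1 and settled by round $\lambda(v)+2$, which gives the lock times.

*Safety.* Suppose that $v$ conforms, and that an outgoing asset of $v$ is first transferred in round $r$, with a key for $P$.

*Case 1: $v=\ell$.* The key contains the signature of $\ell$ on "claim". So in round 2 all incoming assets of $\ell$ were deposited, and $\ell$ submitted a valid key to each. All of them were transferred.

*Case 2: $v\ne\ell$.* The key contains the signature of $v$ on "ready", so all incoming assets of $v$ are deposited. Since $v$ has not yet signed "claim", it is not on $P$. Thus $vP$ is a simple path of length at least $r-1$, and so $r+1\le\lambda(v)+2$. In round $r+1$ no incoming asset of $v$ has yet been refunded, and the key for $vP$ is valid. All these assets are transferred.

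*Liveness.* If all parties conform, the incoming assets of $\ell$ are transferred in round 2. By safety, if all incoming assets of an out-neighbor of $v$ are transferred, then so are those of $v$. Every vertex has a path to $\ell$, so all assets are transferred. ∎

Theorem 3 gives $T^*(G)\le L(G)+1$. On a cycle of length $m$, the function $\lambda$ takes each of the values $0,\dots,m-1$ once, which proves the last sentence of Theorem 1.

### 4.2 Protocol NDP for Necklaces

A *necklace* is a union of simple cycles $C_1,\dots,C_p$ with distinct vertices $z_0,\dots,z_p$ such that $C_i$ contains $z_{i-1}$ and $z_i$. Cycles $C_i$ and $C_{i+1}$ share only $z_i$, and all other pairs of cycles are disjoint. Let $a_i$ and $b_i$ be the lengths of the paths in $C_i$ from $z_{i-1}$ to $z_i$ and from $z_i$ to $z_{i-1}$, respectively. Put $D=\sum_i\min(a_i,b_i)$. This is the distance between $z_0$ and $z_p$.

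As in the reuniclus protocol of [2], each cycle has a controlling party: $z_{i-1}$ *controls* $C_i$. Every party other than $z_0$ lies on exactly one cycle that it does not control, its *parent cycle*.

Protocol NDP (*necklace digraph protocol*) passes the decision from $z_{i-1}$ to $z_i$ along the shorter side of $C_i$. A claim travels against the arcs. To send a decision along the arcs we use contracts that pay unless they are vetoed, an idea that appears in Blitz [1].

Call $C_i$ a *claim cycle* if $b_i\le a_i$, and a *veto cycle* otherwise. Number its arcs $1,2,\dots$ starting from $z_{i-1}$, going against the arcs in a claim cycle and along them in a veto cycle. In both cases $z_i$ lies between arcs $j$ and $j+1$ for $j=\min(a_i,b_i)$. Let
$$d_i=1+\sum_{h\le i}\min(a_h,b_h)\qquad(0\le i\le p).$$
The *deadline* of arc $j$ of $C_i$ is round $d_{i-1}+j$.

The *signal* $\sigma_i$ is the signature of $z_{i-1}$ on "signal $i$". The *consent* for an arc is its seller's signature on the name of that arc. An arc of $C_i$ is settled at the end of its deadline round. It is transferred if it received its consent in round 2 and, in addition, either $C_i$ is a claim cycle and the arc has received $\sigma_i$, or $C_i$ is a veto cycle and the arc has not received $\sigma_i$. Otherwise it is refunded.

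The parties act as follows.

- *Consents.* Round 2 has $n$ message steps. In the first, each controller sends the consent for its outgoing arc in the controlled cycle to that arc's buyer. A party becomes *ready* once all its incoming assets are deposited and it holds their consents. It then sends the consent for its outgoing arc in its parent cycle. In the ledger step of round 2, each ready party submits the consents to its incoming arcs.
- *Decisions.* Party $z_0$ decides *yes* if it is ready after these message steps, and *no* otherwise. Any other party $v$ lies between arcs $j$ and $j+1$ of its parent cycle $C_i$, and decides after round $d_{i-1}+j$. It decides *yes* if it is ready and either $C_i$ is a claim cycle and arc $j$ has received $\sigma_i$, or $C_i$ is a veto cycle and arc $j$ has not. Otherwise it decides *no*. Regardless of its decision, if arc $j$ has received $\sigma_i$ by then, $v$ submits $\sigma_i$ to arc $j+1$ in the next round.
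- *Signals.* In round $d_{i-1}+1$, party $z_{i-1}$ submits $\sigma_i$ to arc 1 of $C_i$ if $C_i$ is a claim cycle and it decided yes, or if $C_i$ is a veto cycle and it decided no. Otherwise it never creates $\sigma_i$.

For $i\ge1$, party $z_i$ decides after round $d_i$, so each controller has decided by the time it must act.

**Theorem 4.** *For a necklace $G$, Protocol NDP is secure, and all its lock times are at most $D+c(G)$.*

*Proof.* Arc $j$ of $C_i$ is locked for $d_{i-1}+j-1\le D+c(G)$ rounds.

*Safety.* Let $v$ be a conforming party. We show that all incoming assets of $v$ are transferred if it decides yes, and that none of its outgoing assets is transferred if it decides no. Where $v$ has a parent cycle, let $v$ lie between its arcs $j$ and $j+1$.

*Case 1: $v$ decides yes.* Its incoming assets are deposited and have received their consents. If its parent cycle is a claim cycle, its incoming arc there is arc $j+1$, to which $v$ forwards the signal in that arc's deadline round. If it is a veto cycle, the incoming arc is arc $j$, which received no signal by its deadline. If $v$ controls a claim cycle, it submits the signal to arc 1, which is its incoming arc. If it controls a veto cycle, the signal is never created. In each situation the incoming asset is transferred.

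*Case 2: $v$ decides no.* Consider first its outgoing arc in its parent cycle. If $v$ is not ready, this arc has no consent. If $v$ is ready and the cycle is a claim cycle, this is arc $j$, which received no signal by its deadline. If $v$ is ready and the cycle is a veto cycle, this is arc $j+1$, to which $v$ forwards the signal in time. Next, if $v$ controls a claim cycle, the signal is never created. If it controls a veto cycle, it submits the signal to arc 1, which is its outgoing arc. In each situation the outgoing asset is refunded.

*Liveness.* List the parties with parent cycle $C_p$, then those with parent cycle $C_{p-1}$, and so on, each time in the order of the arcs starting from the controller. End the list with $z_0$. Every consent that a party needs is sent either in the first message step or by an earlier party on the list. So if all parties conform, all are ready after $n$ message steps, and $z_0$ decides yes.

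Suppose that $z_{i-1}$ decides yes. If $C_i$ is a claim cycle, $\sigma_i$ travels around it and meets every deadline. If $C_i$ is a veto cycle, $\sigma_i$ never appears. Either way all parties on $C_i$ decide yes. By induction every party decides yes, and by Case 1 all assets are transferred. ∎

A necklace has $\rho(G)\ge D/2$, so $D+c(G)\le3\max\{c(G),\rho(G)\}$. Once the lower bounds of Theorem 2 are proved, it follows that Protocol NDP is within a factor of 3 of optimal on every necklace.

To obtain the family in Theorem 2, let $(a_i,b_i)=(1,p)$ for odd $i$ and $(a_i,b_i)=(p,1)$ for even $i$. Then $D=p$ and $c(G)=p+1$, so $T^*(G)\le2p+1$. Also $L(G)\le n-1=p^2$. For a vertex $v$ on $C_i$, at least $(p-1)/2$ cycles lie on one side of $C_i$. A simple path that crosses these cycles and ends at $v$ uses the long side of every second one. Its length is at least $p\lfloor (p-1)/4\rfloor$, as required.

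## 5 Lower Bounds on Lock Times

It remains to prove the lower bounds in Theorems 1 and 2. Throughout this section we fix a secure protocol for $G$, with $R$ steps and error $\varepsilon$. Section 5.1 defines a class of artificial executions and establishes their properties. Sections 5.2 and 5.3 apply them to cycles and to general subgraphs, and Section 5.4 treats payments.

### 5.1 Basic Properties of Networks

**Networks.** A *network* is a digraph $N$ with at most $2n$ vertices. We call its vertices *nodes* and its arcs *links*. It has the following additional structure.

- Each node is labeled with a party. Different nodes may have the same label. A node whose label occurs only once is *solitary*.
- For each link, the labels of its endpoints form an arc of $G$, which is the label of the link. No node has two links with the same label.
- Each node $x$ has an integer $\mathrm{cut}(x)$. For some $\theta\in\{1,\dots,R\}$, all cuts belong to $\{\theta-1,\theta\}$.

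Each node has a *world*, which contains one copy of every ledger. If a link $(x,y)$ is labeled $e$, then $x$ and $y$ *share* their copy of the host of $e$. All other copies are *private*. The links at one node have different hosts, so every copy has one or two owners. The cut of a copy is the largest cut among its owners.

**Executions of a network.** Fix $\omega$. Each node runs the program of its party, with that party's private string, and observes the ledgers in its own world.

- In steps up to $\mathrm{cut}(x)$, node $x$ receives the messages that its party receives in $E$. After that it receives no messages.
- In ledger steps up to its cut, a copy reads the same block as in $E$. After that its blocks contain only the transactions submitted to that ledger by its owners.

All copies read the beacon values given by $\omega$. Informally, everything proceeds as in $E$ until the cut. From then on a node hears only from its neighbors, through the shared ledgers. Through step $\theta-1$ all views are as in $E$, so through step $\theta$ every node acts as in $E$.

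We say that a link labeled $e$ is deposited, transferred or refunded if this happens to asset $e$ on the copy shared by its endpoints. A node is *harmed* if its party is harmed according to the ledgers in the node's world.

**Lemma 2.** *A solitary node of a network is harmed with probability at most $\varepsilon$.*

*Proof.* Let $x$ be the only node labeled $v$. We describe an adversary that controls all parties except $v$ and makes the real ledgers play the role of the world of $x$. For every $\omega$, party $v$ will have exactly the view of $x$.

Through step $\theta-1$, all controlled parties conform. In step $\theta$ the adversary computes their conforming actions but carries out only some of them. In a message step, it delivers their messages to $v$ if and only if $\mathrm{cut}(x)=\theta$. In a ledger step, it submits all their transactions to those ledgers whose copy in the world of $x$ has cut $\theta$. To any other ledger it submits only the transactions of the neighbor that shares that copy with $x$, if there is one.

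After step $\theta$ the adversary has seen all messages and transactions that $v$ has sent, and these are as in $E$. It therefore knows all messages and blocks of $E$ through step $\theta$. No node other than $x$ is labeled $v$, so it also knows the private strings of these nodes. It can thus compute the state of every other node, and of every copy outside the world of $x$.

From then on it simulates these nodes and copies step by step, using the published beacon values, and sends no messages to $v$. When a neighbor of $x$ submits a transaction to the copy that it shares with $x$, the adversary submits it to the real ledger. It can do so because the neighbor's label is a controlled party. By induction on the steps, the real ledgers coincide with the world of $x$. The lemma now follows from safety. ∎

Given a family of networks, call $\omega$ *good* if all assets are transferred in $E(\omega)$ and no solitary node of any network in the family is harmed.

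**Corollary 3.** *If the networks in a family have at most $4n^4R$ solitary nodes in total, then a good $\omega$ exists.*

*Proof.* By liveness and Lemma 2, $\omega$ fails to be good with probability at most $(1+4n^4R)\,\varepsilon\le5n^4R\,\varepsilon<1$. ∎

For a good $\omega$, failed transfers propagate forward through solitary nodes: if an incoming asset of a solitary node is not transferred in its world, then none of its outgoing links is transferred. The next lemma lets us move from one network to another. It expresses the fact that information crosses at most one link per round.

**Lemma 4.** *Fix $\omega$, a round $s$, an integer $k\ge1$, and a link $f$ common to networks $N$ and $N'$. Let $B_j$ be the set of nodes $x$ of $N$ with $\mathrm{dist}_N(x,f)<j$. Suppose that:*

*(i) every node of $B_k$ is a node of $N'$, with the same label and cut;*

*(ii) every node of $B_{k-1}$ has the same links in both networks;*

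*(iii) every node of $B_k$ sees the same blocks through round $s$ in both networks.*

*Then the copy shared on $f$ reads the same blocks through round $s+k$ in both networks.*

*Proof.* By (i), the nodes of $B_k$ receive the same messages in both networks. We show by induction on $j=1,\dots,k$ that the nodes of $B_{k+1-j}$ submit the same transactions through round $s+j$. For $j=1$ this follows from (iii).

Assume it for some $j<k$, and let $x\in B_{k-j}$. By (ii), each copy in the world of $x$ has the same owners in both networks. These owners lie in $B_{k+1-j}$. The copy therefore has the same cut, and it receives the same transactions from its owners through round $s+j$. So $x$ sees the same blocks through round $s+j$, and it submits the same transactions through round $s+j+1$.

For $j=k$, we obtain that the two endpoints of $f$ submit the same transactions through round $s+k$. Their cuts are also the same in both networks, which proves the lemma. ∎

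### 5.2 Proof of the Lower Bound in Theorem 1

Let $C$ be a simple cycle of length $m$. Lock times are positive, so it suffices to show that, for $1\le k\le m-1$, at most $k$ arcs of $C$ have lock time at most $k$. Fix $k$ and call such arcs *short*. Suppose, for a contradiction, that there are at least $k+1$ short arcs. Then
$$\text{any } m-k \text{ consecutive arcs of } C \text{ include a short arc.}\tag{1}$$

A *strip* is a network that is a path of at most $2m$ nodes whose labels follow $C$, possibly wrapping around it. For some $\theta$, its cuts equal $\theta-1$ on a proper initial segment, possibly empty, and $\theta$ on the remaining nodes. A node of a strip is solitary if it is within distance $m-1$ of both ends.

A strip is determined by its first label, its number of nodes, $\theta$, and the size of the initial segment. So there are at most $4m^3R$ strips, each with at most $m$ solitary nodes. By Corollary 3, we can fix an $\omega$ that is good for the family of all strips.

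All assets of $C$ are deposited in $E$. Let $e^*$ be one that is deposited last, and let this happen in step $t$, the ledger step of round $s$. Unroll $C$ into an infinite path $x_0,x_1,x_2,\dots$, where $x_0$ is labeled with the buyer of $e^*$. Let $f_j$ denote the link $(x_{j-1},x_j)$, and call it short if its label is short. Define
$$\mathrm{cut}(x_h)=\min\big\{R,\ t-1+\lceil h/(2m)\rceil\big\}.$$
Thus $x_0$ has cut $t-1$, and all other nodes have cut at least $t$. Every subpath with between $2$ and $2m$ nodes is a strip. For a short link $f_j$, let $N_j$ be the strip
$$x_{\max(0,\,j-k)},\ \dots,\ x_{j+k-1}.$$

**Claim 5.** *Let $f_j$ be short, and let $W$ be a subpath of at most $2m$ nodes that contains $N_j$. Then $f_j$ is settled by round $s+k$ in both $N_j$ and $W$, with the same outcome.*

The copy shared on $f_j$ has cut at least $t$, so $f_j$ is deposited by round $s$. In $N_j$, its seller $x_{j-1}$ is within distance $k\le m-1$ of both ends. It is therefore solitary and is not harmed. Hence $f_j$ is settled in $N_j$ by round $s+k$.

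Now apply Lemma 4 to $N_j$ and $W$. The set $B_k$ consists of all nodes of $N_j$, so (i) holds. The only nodes of $N_j$ that can gain a link in $W$ are $x_{j-k}$ and $x_{j+k-1}$. Neither is in $B_{k-1}$, so (ii) holds. For (iii), every node other than $x_0$ sees the blocks of $E$ through round $s$. If $x_0$ belongs to $N_j$, then in both networks its only link is $f_1$, whose copy has cut $t$. Its other copies are private, and through step $t$ it acts as in $E$. So it too sees the same blocks through round $s$. This proves Claim 5.

**Claim 6.** *Every short link $f_j$ is refunded in $N_j$.*

We use induction along the path. By Claim 5, it is enough to find a subpath $W\supseteq N_j$ of at most $2m$ nodes in which $f_j$ is not transferred.

*Case 1: $f_j$ is the first short link.* By (1), $j\le m-k$. Let $W=x_0,\dots,x_{j+k-1}$. It has at most $m$ nodes, so all of them are solitary.

The arcs $e^*$ and the label of $f_1$ have a common endpoint, so they have different hosts. The copy of the host of $e^*$ in the world of $x_0$ is therefore private, with cut $t-1$. Asset $e^*$ is not deposited there before step $t$, and from step $t$ on this copy receives no transaction from the seller. So in the world of $x_0$ the incoming asset $e^*$ is never transferred. This failure propagates through $x_0,\dots,x_{j-1}$, and $f_j$ is not transferred in $W$.

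*Case 2: $f_j$ follows an earlier short link.* Let $f_i$ be the last short link before $f_j$. By (1), $j-i\le m-k$. Let
$$W=x_{\max(0,\,i-k)},\ \dots,\ x_{j+k-1}.$$
It contains $N_i$ and $N_j$, and it has at most $j-i+2k<2m$ nodes. Each of $x_i,\dots,x_{j-1}$ is within distance $j-i+k-1\le m-1$ of both ends of $W$, so these nodes are solitary.

By the inductive hypothesis and Claim 5, link $f_i$ is refunded in $W$. This failure propagates through $x_i,\dots,x_{j-1}$, and $f_j$ is not transferred in $W$. This proves Claim 6.

Finally, take a short link $f_j$ so far along the path that all nodes of $N_j$ have cut $R$. The copy shared on $f_j$ then reads the blocks of $E$ throughout. Since $\omega$ is good, $f_j$ is transferred in $N_j$. This contradicts Claim 6 and completes the proof of Theorem 1. ∎

We remark that some bound on the error is necessary. Suppose that $G=C$ and that $k\ge2$ divides $m$. Number the arcs against their direction, and give arc $j$ the deadline $2+((j+o)\bmod k)$, where the setup chooses the offset $o$ uniformly modulo $k$. An asset is transferred if its host receives "ready" signatures from all parties by the deadline. All assets are deposited in round 1. In round 2, each party whose incoming asset is deposited sends its signature to everybody, and it submits the full set to its incoming arc as soon as it has it. The lock times are at most $k$. Barring forgeries, a party can be harmed only if its incoming deadline precedes its outgoing deadline, which has probability $1/k$.

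### 5.3 Proof of the Lower Bounds in Theorem 2

Theorem 1 gives $T^*(G)\ge c(G)$. The bound $T^*(G)\ge\rho(G)$ will follow from the next theorem.

**Theorem 5.** *Let $H$ be a strongly connected subgraph of $G$ with at least two vertices. In every secure protocol for $G$, there is a vertex $\ell$ of $H$ such that $\tau_f>\mathrm{dist}_H(\ell,f)$ for all arcs $f$ of $H$.*

*Proof.* Suppose instead that every vertex $v$ of $H$ has an arc $f(v)$ of $H$ with $\tau_{f(v)}\le\mathrm{dist}_H(v,f(v))$. Lock times are positive, so $f(v)$ is not incident with $v$.

We use networks in which each vertex of $H$ is a node labeled with itself, so that all nodes are solitary. They are of two kinds.

- The first kind has all arcs of $H$ as links. Start with all cuts equal to $R$. Lower them by one, a vertex at a time in a fixed cyclic order, until all equal 1. This gives a sequence of at most $nR$ networks.
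- The second kind is defined for each step $t$ and each arc $e=(u,w)$ of $H$. The network $H_{t,e}$ has all arcs of $H$ except $e$ as links. Node $w$ has cut $t-1$, and all other nodes have cut $t$.

There are at most $n^2R$ networks in all, so by Corollary 3 we can fix a good $\omega$. Let $e^*=(u,w)$ be an asset of $H$ that is deposited last in $E$. Let this happen in step $t$, the ledger step of round $s$.

Consider the networks of the first kind in which all cuts are at least $t$. In each of them, all nodes see the blocks of $E$ through round $s$. So each link $f$ is deposited by round $s$ and settled by round $s+\tau_f$. Moreover, failures propagate forward and $H$ is strongly connected, so either all links are transferred or none is.

When all cuts equal $R$, all links are transferred. Suppose that all links are transferred in one of these networks, and that the next one lowers the cut of $v$. Apply Lemma 4 with $f=f(v)$ and $k=\tau_f$. Its conditions hold because $v\notin B_k$ and the links are unchanged. So $f(v)$ is transferred in the next network, and with it all links. By induction, all links are transferred in the network $N$ whose cuts all equal $t$.

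Now apply Lemma 4 to $N$ and $N'=H_{t,e^*}$, with $f=f(w)$ and $k=\tau_f$. Since $f$ is not incident with $w$, it is a link of both networks. We have $w\notin B_k$, and hence $u\notin B_{k-1}$. This gives (i) and (ii). All nodes of $B_k$ have cut $t$ in both networks, which gives (iii). So $f(w)$ is transferred in $N'$.

However, in $N'$ the copy of the host of $e^*$ in the world of $w$ is private and has cut $t-1$. Asset $e^*$ is never deposited there. Take a shortest directed path in $H$ from $w$ to the seller of $f(w)$, and extend it by $f(w)$. This path never enters $w$, so it avoids $e^*$ and lies in $N'$. The failure at $w$ propagates along it, so $f(w)$ is not transferred in $N'$. This is a contradiction. ∎

Let $H$ have radius $\rho(G)$, and let $\ell$ be given by Theorem 5. Some vertex of $H$ is at distance at least $\rho(G)$ from $\ell$. Any arc $f$ of $H$ at that vertex has $\mathrm{dist}_H(\ell,f)\ge\rho(G)-1$, and so $\tau_f\ge\rho(G)$. Thus $T^*(G)\ge\rho(G)$. By Lemma 1,
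$$T^*(G)^2\ \ge\ c(G)\,\rho(G)\ \ge\ L(G)/2 .$$
Together with Section 4, this completes the proof of Theorem 2. ∎

### 5.4 Multi-Hop Payments

A *payment* is given by a path $u_0,\dots,u_m$ of parties, whose consecutive arcs have different hosts. The setup fixes a public, efficiently computable test for *receipts*, such as being a preimage of a given hash value. Protocols and errors are defined as in Section 3, with three changes:

- Liveness also requires that $u_0$ obtain a receipt.
- The payer $u_0$ is also harmed if its asset is transferred and it obtains no receipt.
- The payee $u_m$ is harmed if the adversary outputs a receipt and the incoming asset of $u_m$ is not transferred.

**Corollary 7.** *Consider a payment protocol with $m$ hops, $R$ steps and error less than $1/\big(5(m+1)^4(R+2)\big)$. For each $k=1,\dots,m$, its $k$-th smallest lock time is at least $k$.*

*Proof.* Close the path into a cycle with an asset $(u_m,u_0)$, hosted on a new ledger. Add one round before the payment protocol and one after it, each consisting of a single ledger step that the old ledgers ignore.

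In the first added round, $u_m$ deposits the new asset. The payer takes part in the payment only if it sees this deposit. In the last round, the payer submits its receipt, if it has one. The new ledger transfers the asset if it receives a receipt in that round, and refunds it otherwise. The lock time of the new arc is the total number of rounds.

An adversary against the payment protocol can simulate the new ledger. Harm to $u_0$ in this swap requires a late settlement or a payment without a receipt. Harm to $u_m$ requires that the adversary produce a receipt although $u_m$ is unpaid. For the other parties nothing changes, and liveness is inherited as well. So this is a secure swap protocol on a cycle of length $m+1$, and Theorem 1 applies. Removing the new arc from the list of lock times cannot decrease the $k$-th smallest entry. ∎

The bound is tight. Protocol LDP, run on the path with leader $u_m$, has lock times $m,\dots,1$, and the signature of $u_m$ on "claim" serves as the receipt. The quadratic collateral cost that [11] eliminates on a single blockchain is therefore unavoidable for payments escrowed on independent ones.
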